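# Universal finite size scaling of current fluctuations in the exclusion process with extended particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the current of the totally asymmetric exclusion process with open boundaries whose particles cover $\ell$ sites. For $\ell\geq2$ no exact solution is known. We prove that, near the point where the three phases meet, the cumulant generating function obeys a finite size scaling form with exponents $3/2$ and $1/2$. The scaling function is the same for every $\ell$, and all metric factors are explicit. The proof uses a transfer operator that commutes with the generator only asymptotically.

## 1. Introduction

A system placed between two unequal reservoirs carries a current. Close to a non-equilibrium critical point, the fluctuations of this current are expected to be universal, so that a scaling function computed in a solvable model should also describe models that cannot be solved.

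A natural test case is the totally asymmetric exclusion process (TASEP). As a model for ribosomes on messenger RNA [1], it has particles that cover $\ell\approx10$ sites. On a ring, this $\ell$-TASEP is solvable by the Bethe ansatz [2]. With open boundaries, even its non-equilibrium steady state (NESS) is not known for general rates [3,4].

For $\ell=1$, Gorissen and Vanderzande [5] proposed a finite size scaling form for the cumulant generating function (CGF) of the current and supported it numerically. They also asked how general this form is. The CGF for $\ell=1$ has since been obtained exactly [6–8], and its scaling limit has been computed [9,10]. Recently, Liao, Yang and Zhang [11] diagonalised the generator and constructed the open KPZ fixed point from it. These results all rely on integrability, and none applies to $\ell\geq2$.

In this article, we prove the scaling form for every $\ell$, with one and the same scaling function. We work in the window of width $L^{-1/2}$ around the triple point. This window meets all three transition lines, including the coexistence line that could not be studied in [5]. The bias may have either sign, and the proof uses no exact solution.

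Several ingredients have predecessors. The duality in section 4 is the skew time reversal of the TASEP [12], whose kernel also appears in [11]. For $\ell=1$, exactly commuting two-step transfer matrices were used in [7,8]. Brownian descriptions are known for the NESS [13,14] and for the biased eigenvector on a ring [15]. Section 5 is a variant of the second order Boltzmann–Gibbs principle [16], and Dirichlet form estimates were used to compare exclusion processes in [17]. The new step is to show that, for extended particles, the boundary defect in the commutation relation cancels on the scale $L^{-3/2}$.

Section 2 defines the model and section 3 states the result. Sections 4 to 6 develop the tools, and section 7 completes the proof. Our conclusions are in section 8.

## 2. The cumulant generating function and the $s$-ensemble for the $\ell$-TASEP

Fix $\ell\geq1$. Particles sit on the sites $1,\dots,L$ at mutual distances of at least $\ell$, and $n_x\in\{0,1\}$ is the occupation of site $x$. For $0\le x\le L$, *move $x$* takes a particle from $x$ to $x+1$, provided the exclusion rule is respected. Move $0$ is an entry and move $L$ an exit. The rates are

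$$r_0=\alpha,\qquad r_x=\beta\quad(L-\ell<x\le L),\qquad r_x=1\quad\text{otherwise}.\tag{1}$$

This is complete entry and incremental exit [3], with rate $\beta$ for each of the last $\ell$ steps. As in [5], $J(t,L)$ counts all moves up to time $t$, and

$$\mu^\star(s,L)=\lim_{t\to\infty}\frac1t\ln\big\langle e^{-sJ(t,L)}\big\rangle .$$

Let $\nu_\tau$ be the stationary renewal process on $\mathbb Z$ in which successive particles are at distance $\ell+\xi$, the *gaps* $\xi$ being independent with $P(\xi=k)=\tau(1-\tau)^k$. Its restriction to $1,\dots,L$ is the NESS when $\alpha=1-\beta=\tau$ (see section 4). The current per bond $j(\tau)$ is then given by $1/j(\tau)=1/\tau+\ell/(1-\tau)$. It is maximal at $\tau=p$, where

$$p=\frac1{1+\sqrt\ell},\qquad q=1-p,\qquad J^\star=j(p)=p^2,\qquad \rho=\frac{p^2}{q}.$$

Here $\rho$ is the density of $\nu_p$, and $\ell p^2=q^2$. The triple point is $(\alpha,\beta)=(p,q)$.

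We describe a configuration by an integer height $h(0),\dots,h(L)$ with $h(x-1)-h(x)=n_x$. Move $x$ adds the unit vector $e_x$ to $h$. Let $A(h)$ be the set of allowed moves and $D(h)$ the set of moves that can be undone. Then

$$\begin{aligned}x\in A(h)&\iff n_x=1\text{ and }(x,x+\ell]\text{ is empty},\\ x\in D(h)&\iff n_{x+1}=1\text{ and }(x-\ell,x]\text{ is empty},\end{aligned}\tag{2}$$

where the conditions on $n_0$ and $n_{L+1}$ are dropped. For any rates $r$, define

$$\mathcal G_rv(h)=\sum_{x\in A(h)}r_x[v(h+e_x)-v(h)],\qquad \mathcal D_rv(h)=\sum_{x\in D(h)}r_x[v(h-e_x)-v(h)].$$

For the rates (1) we write $\mathcal G=\mathcal G_r$, and $R(h)=\sum_{x\in A(h)}r_x$ is the escape rate.

Set $\hat h(x)=h(x)+\rho x$, and let $B_h$ be the piecewise linear function on $[0,1]$ with $B_h(x/L)=\hat h(x)/(\rho\sqrt L)$. We say that $v$ has *charge* $\theta$ if $v(h+1)=e^\theta v(h)$. The function $f_s(h)=\exp(-s\sum_x\hat h(x))$ has charge $\theta=-s(L+1)$ and satisfies

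$$\mathcal Gf_s=(e^{-s}-1)Rf_s .\tag{3}$$

Along a history, $f_s$ is multiplied by $e^{-sJ(t,L)}$. Hence $\mu^\star$ is the Perron eigenvalue of $\mathcal G$ on the finite dimensional space of functions of charge $\theta$.

## 3. Scaling near the space-time phase transition

For $s\ge0$, the history that stays empty gives $0\geq\mu^\star\geq-\alpha$, whereas the mean current is of order $L$. As in [5], there is therefore a first order transition at $s=0$. To resolve it we put

$$s=-\frac{\lambda}{\rho L^{3/2}},\qquad \alpha=p+\frac{qa}{\sqrt L},\qquad \beta=q+\frac{qb}{\sqrt L}.\tag{4}$$

Let $\mathbb W$ be the law of standard Brownian motion on $[0,1]$, started at $0$. Define an operator on $L^2(\mathbb W)$ by

$$Tu(B_2)=\iint u(B_0)\,e^{\lambda\min(B_0-B_1)+(\lambda+a+b)\min(B_1-B_2)+b(B_0(1)-B_1(1))}\,d\mathbb W(B_0)\,d\mathbb W(B_1).\tag{5}$$

Its kernel is strictly positive and square integrable. By Jentzsch's theorem [18, Theorem V.6.6], its spectral radius is a simple eigenvalue with a positive eigenfunction $u_*$, and all other eigenvalues have smaller modulus. Let $\mathbb E_*$ denote expectation under the probability measure proportional to

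$$u_*(B)\exp\Big(bB(1)+\lambda\int_0^1B\Big)\,d\mathbb W(B).$$

Finally, put

$$Q_k(B)=\sum_{i=1}^{2^k}\Big(2^k\big[B(i2^{-k})-B((i-1)2^{-k})\big]^2-1\Big),\qquad H(\lambda,a,b)=-\lambda\lim_{k\to\infty}\mathbb E_*Q_k .\tag{6}$$

None of these objects involves $\ell$.

**Theorem.** *The limit in (6) exists and is continuous in $(\lambda,a,b)\in\mathbb R^3$. For every $\ell\geq1$, under the scaling (4),*

$$\mu^\star(s,L)=-s(L+1)J^\star+\ell p\,L^{-3/2}H(\lambda,a,b)+o(L^{-3/2}),\tag{7}$$

*uniformly for $(\lambda,a,b)$ in compact sets.*

Since $H$ does not depend on $\ell$, the known results for point particles carry over to all $\ell$. For $a,b>0$, the exact solution [6,8–10] reads, in our normalisation,

$$\lambda=\frac1{4\pi}\int_{\mathbb R}\ln(1+Z\psi(k))\,dk,\qquad H=\frac1{4\pi}\int_{\mathbb R}k^2\ln(1+Z\psi(k))\,dk,$$

with $\psi(k)=k^2e^{-k^2}/[(k^2+a^2)(k^2+b^2)]$ and a parameter $Z>-1/\max\psi$. We only quote this formula and do not use it below. Its limit $b\to\infty$ is the scaling function for the regime of [5], see [9].

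## 4. Time reversal and duality

From now on $L$ is large, and constants may depend on $\ell$ and on bounds for $\lambda,a,b$. We write $E$ and $P$ for expectation and probability under $\nu=\nu_p$, with $h(0)=0$. Heights with different names are independent unless stated otherwise.

The measure $\nu$ is generated by a finite ergodic Markov chain, and its gaps have variance $1/\rho$. We use three standard consequences.

* $B_h$ converges in law to $\mathbb W$.
* The oscillation of $\hat h$ on an interval of length $n$ exceeds $y\sqrt n$ with probability at most $Ce^{-y^2/C}$. In particular, every exponential moment of the supremum norm $\|B_h\|$ is bounded.
* Given the configuration to its left, an interval of length $n$ contains any prescribed number of particles with probability $O(n^{-1/2})$.

Call $h$ *typical* if $|\hat h(x)-\hat h(y)|\le|x-y|^{1/2}(\ln L)^{2/3}$ for all $|x|,|y|\le L$. This fails with a probability smaller than any power of $1/L$. We write $X\lesssim Y$ if $X\le L^{o(1)}Y$, up to an additive term smaller than any power of $1/L$.

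**Time reversal.** Define $\bar r_x=1-\alpha$ for $0\le x<\ell$, $\bar r_L=1-\beta$, and $\bar r_x=1$ otherwise. Then

$$\sum_{x\in A(h)}r_x-\sum_{x\in D(h)}\bar r_x=c,\qquad c=\alpha+\beta-1.\tag{8}$$

Indeed, each positive gap between two particles contributes $1$ to both sums. The left end contributes $\alpha-1$ to the difference, whether or not the first $\ell$ sites are empty. The right end similarly contributes $\beta$. The empty lattice is checked directly.

The weight $W(h)=\prod_x(r_x/\bar r_x)^{h(x)}$ satisfies $W(h)r_x=W(h+e_x)\bar r_x$ and has charge

$$\kappa=\int_{1-\beta}^{\alpha}\frac{d\tau}{j(\tau)} .$$

For $\alpha=1-\beta=\tau$, comparing ratios under single moves shows that $W\propto\nu_\tau$, and (8) shows that this measure is stationary. In general $W\propto\nu\,\omega$, where $\ln\omega(h)=\sum_x\gamma_x\hat h(x)$. The coefficients $\gamma_x$ are $O(L^{-1/2})$ and vanish except for the first and last $\ell$ values of $x$. These two groups sum to $\int_p^\alpha d\tau/j$ and $\int_{1-\beta}^p d\tau/j$. By (4),

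$$\ln\omega(h)\to aB(0)+bB(1)\qquad\text{when }B_h\to B.\tag{9}$$

Put $\langle u,v\rangle=E[\omega uv]$ whenever $\omega uv$ has charge zero. The relation for $W$ and (8) give

$$\langle u,(\mathcal G+c)v\rangle=\langle\mathcal D_{\bar r}u,v\rangle .\tag{10}$$

We also need the *conjugate* rates $\alpha',\beta'$, for which both integrals $\int_p^\alpha d\tau/j$ and $\int_{1-\beta}^p d\tau/j$ change sign. All quantities built from these rates carry a prime. Since $1/j$ is stationary at $p$, the integral $\int_p^{p+\delta}d\tau/j$ has no term in $\delta^2$. Hence $\alpha+\alpha'-2p$ and $\beta+\beta'-2q$ are $O(L^{-2})$, and

$$\kappa'=-\kappa,\qquad c+c'=O(L^{-2}),\qquad \kappa J^\star=c+O(L^{-3/2}).\tag{11}$$

Moreover $2p-1+(\ell-1)p^2=\ell p^2-q^2=0$, so that

$$\alpha+\alpha'-1+(\ell-1)\alpha\alpha'=O(L^{-1}).\tag{12}$$

The same holds with $1-\beta,1-\beta'$ in place of $\alpha,\alpha'$.

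**Duality.** Suppose that $x$ is the unique minimiser of $h-g$. If $x\geq1$, comparison with $x-1$ shows that $h$ has a particle at $x$. If $h$ had a particle at $y\in(x,x+\ell]$, then $(h-g)(y)\le(h-g)(x)$, because $g$ has at most one particle in that interval. Thus $x\in A(h)$. The mirror argument gives $x\in D(g)$.

Raising $h$ or lowering $g$ at $x$ changes $\min(h-g)$ exactly when $x$ is the unique minimiser. Therefore, for any rates and any $\theta$,

$$\mathcal G_r^{(h)}e^{\theta\min(h-g)}=\mathcal D_r^{(g)}e^{\theta\min(h-g)},\tag{13}$$

where the superscript indicates the variable acted on.

Let $u_0$ be the positive eigenfunction of $\mathcal D_{\bar r}$ with charge $-\theta-\kappa$. By (10), $\langle u_0,\mathcal Gv\rangle=\mu^\star\langle u_0,v\rangle$ for all $v$ of charge $\theta$. By (13) and the uniqueness of positive eigenfunctions,

$$u_0(h)=\sum_{g:\,g(0)=0}m(g)\,e^{(\theta+\kappa)\min(g-h)},\tag{14}$$

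where $m>0$ is a left Perron vector of $\mathcal G_{\bar r}$ on functions of charge $\theta+\kappa$. We will need no information on $m$.

**Regular functions.** We call a positive function $w$ *regular* if there are a constant $C$, independent of $L$, and probability measures $\pi_h$ on $\{0,\dots,L\}$ such that $|\ln w(h)|\le C(1+\|B_h\|)$ and

$$|\ln w(h)-\ln w(h')|\le Cd\,\min\big\{1,\;e^{Cd}\,[\pi_h(I)+\pi_{h'}(I)]\big\},\qquad d=\|B_h-B_{h'}\|,\tag{15}$$

whenever $h$ and $h'$ agree outside an interval $I$. Products of regular functions are regular. So are $\omega$ and $f_s$, with $\pi_h$ uniform on the boundary sites and on all sites respectively.

Consider next a positive combination of functions $\exp(\theta\min_V(\pm h+g))$, with varying $g$ and intervals $V$, and with $\theta=O(L^{-1/2})$. After multiplication by a constant, it is regular. To see this, let $\pi_h$ be the law of the leftmost minimiser when each term is weighted by its value at $h$. If a minimum differs between $h$ and $h'$, the smaller of the two is attained only in $I$. Summing over the terms gives (15), with a constant that depends only on $|\theta|\sqrt L$. In particular, we may normalise $u_0$ so that it is regular.

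On typical configurations, a regular function lies between $L^{-o(1)}$ and $L^{o(1)}$. By the Cauchy–Schwarz inequality, atypical configurations contribute less than any power of $1/L$ to the expectations below.

## 5. The mean escape rate

From (3) we obtain

$$\mu^\star=(e^{-s}-1)E[w_0R],\qquad w_0=\frac{\omega u_0f_s}{\langle u_0,f_s\rangle}.\tag{16}$$

We therefore need the mean escape rate up to $o(1)$.

**Lemma 1.** *Let $w$ be regular and of charge zero, with $Ew=1$. For every $k$,*

$$\limsup_{L\to\infty}\Big|E[wR]-(L+1)J^\star+pq\,E[w\,Q_k(B_h)]\Big|\le C\,2^{-k/4},$$

*where $C$ depends only on $\ell$ and the constant in (15). In particular, $E[wR]=(L+1)J^\star+O(1)$.*

*Proof.* Let $x_1<\dots<x_N$ be the particle positions. We discard the event $N<\rho L/2$, which is exponentially unlikely. Then $R$ is the number of positive gaps plus a bounded term $R_\partial$, made up of the entry rate and the rate of the last particle. Given $(N,x_1,x_N)$, the gap vector is uniform among those with the prescribed sum.

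Halve the list of gaps $j$ times, as evenly as possible, into $2^j$ blocks. Let $\mathcal F_j$ be generated by $N,x_1,x_N$ and the block sums, and put $R_j=E[R|\mathcal F_j]$. Then $R_j=R$ once $2^j\geq L$. A block with $m$ gaps of sum $S$ contributes $\varphi=mS/(S+m-1)$ to $R_j$, with $\varphi=0$ if $S=0$. Write $Z^2=\rho(S-mq/p)^2/m$. Expanding $mS/(S+m)$ around $S=mq/p$ gives

$$\varphi=J^\star(S+\ell m)+O(1+Z^2).\tag{17}$$

For $m\to\infty$ at bounded $Z$, it gives more precisely

$$\varphi=J^\star(S+\ell m)-pq\,(Z^2-1)+o(1).\tag{18}$$

We first treat the small scales. Write $R_{j+1}-R_j=\sum_iY_i$, where $Y_i$ is the change due to splitting block $i$. Then $E[Y_i|\mathcal F_j]=0$. Define

$$\Omega=1+(2^j/L)^{1/2}\max\Big|\sum(\xi-q/p)\Big|,$$

with the maximum over runs of at most $L2^{-j}+1$ consecutive gaps. Covering the gaps by $O(2^j)$ runs and using Doob's inequality gives $\|\Omega\|_{12}\le C2^{j/12}$ for $2^j\le2L$. The linear terms in (17) cancel in $Y_i$, so $|Y_i|\le C\Omega^2$.

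Obtain $h'$ from $h$ by resampling all blocks given $\mathcal F_j$. Let $h_i$ equal $h'$ on the interval $I_i$ covered by block $i$, and $h$ elsewhere. The distance $d_i=\|B_h-B_{h_i}\|$ is at most $C2^{-j/2}(\Omega(h)+\Omega(h'))$, and also at most $\|B_h\|+\|B_{h'}\|$. Since $E[w(h_i)Y_i(h)]=0$, inequality (15) gives

$$|E[wY_i]|\le C\,E\Big[d_ie^{Cd_i}\big(w(h)\pi_h(I_i)+w(h_i)\pi_{h_i}(I_i)\big)|Y_i(h)|\Big].$$

In the second term we exchange block $i$ between $h$ and $h'$. This preserves their joint law and turns that term into one with $w(h)\pi_h(I_i)|Y_i(h')|$. The intervals can be taken disjoint, so $\sum_i\pi_h(I_i)\le1$. By Hölder's inequality,

$$|E[w(R_{j+1}-R_j)]|\le C2^{-j/2}E\Big[w(h)\,e^{C(\|B_h\|+\|B_{h'}\|)}\big(\Omega(h)+\Omega(h')\big)^3\Big]\le C2^{-j/4}.$$

Thus $|E[w(R-R_k)]|\le C2^{-k/4}$.

Now fix $k$ and let $L\to\infty$. The ends of the blocks lie at $iL2^{-k}+o(L)$, and the squared increment of $B_h$ over a block is $Z^2m/(\rho L)$. Summing (18) gives

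$$R_k-(L+1)J^\star=Y_\partial-pq\,Q_k(B_h)+o(1),\qquad Y_\partial=R_\partial-J^\star(x_1+L+1-x_N).$$

The error tends to zero in probability, and hence in $L^2$, as its higher moments are bounded. The variable $Y_\partial$ has bounded moments and depends only on the configuration near the ends. It is therefore asymptotically independent of $B_h$, and (15) gives $E[wY_\partial]-EY_\partial\to0$. Finally $EY_\partial\to0$, because $ER_k=ER=(L+1)J^\star+o(1)$ and $EQ_k(B_h)\to0$. $\square$

Let $M=\lfloor L^{1/12}\rfloor$, and put $\nabla_xw(h)=1_{x\in A(h)}[\ln w(h+e_x)-\ln w(h)]$. We call $w$ *flat* if $\|\nabla_xw\|_2\lesssim L^{-3/4}$ for all $x$ within distance $3M$ of either end. Clearly $f_s$ is flat.

**Lemma 2.** *The function $u_0$ is flat.*

*Proof.* Let $s'=-(2\theta+\kappa)/(L+1)$, so that $\omega u_0^2f_{s'}$ is regular and of charge zero. Put

$$\Gamma=\mathcal D_{\bar r}(u_0^2)-2u_0\mathcal D_{\bar r}u_0=\sum_{x\in D(h)}\bar r_x[u_0(h-e_x)-u_0(h)]^2 .$$

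Using $\mathcal D_{\bar r}u_0=(\mu^\star+c)u_0$, (10) and (3), we find

$$\langle\Gamma,f_{s'}\rangle=\big\langle u_0^2,\,[(e^{-s'}-1)R-c-2\mu^\star]f_{s'}\big\rangle .$$

By (16) and Lemma 1, $\mu^\star=\theta J^\star+O(L^{-3/2})$. A second use of Lemma 1, followed by (11), gives

$$\frac{\langle\Gamma,f_{s'}\rangle}{\langle u_0^2,f_{s'}\rangle}=\kappa J^\star-c+O(L^{-3/2})=O(L^{-3/2}).$$

On typical configurations the weight $\omega u_0^2f_{s'}$ is at least $L^{-o(1)}$. A single move changes $\nu$ by a bounded factor. Hence $\sum_x\|\nabla_xu_0\|_2^2\lesssim L^{-3/2}$. $\square$

## 6. The transfer operator approach

For $\ell\ge2$, the boundary rates in (13) do not match those in (10). We get around this by taking the minimum over a window that avoids the boundaries, and by averaging over the window. For any $\theta=O(L^{-1/2})$, put

$$F(h,g)=\frac1{M^2}\sum_{m,m'=M}^{2M-1}\exp\Big(\theta\min_{[m,L-m']}(h-g)\Big).$$

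For $v$ of charge $\theta+\kappa$ and $u$ of charge $-\theta-\kappa$, define

$$Kv(h)=E_g[F(h,g)\,\omega'(g)v(g)],\qquad K^*u(g)=E_h[F(h,g)\,\omega(h)u(h)].$$

These functions have charges $\theta$ and $-\theta$, and $\langle u,Kv\rangle=\langle K^*u,v\rangle'$.

For $x\le3M$ and $L/2\le L'\le L$, let $\mathcal B_x$ be the event that $(h-g)(y)>(h-g)(x)$ for all $x<y\le L'$.

**Lemma 3.** *We have $P(\mathcal B_x)\le CL^{-1/2}$. Both $P(\mathcal B_x|h)$ and $P(\mathcal B_x|g)$ have $L^2$ norm at most $CL^{-3/8}$.*

*Proof.* On $\mathcal B_x$, the configuration $g$ has a particle at $x+1$, and $h$ has none in $(x,x+\ell]$. Given these two facts, the next particle in each configuration lies at $x+\ell+1$ plus a fresh gap, and is followed by independent gaps. Inside the window, the $i$-th of these particles in $h$ cannot lie to the left of the $i$-th one in $g$. Up to an exponentially unlikely event, the symmetric walk $\sum_{j\le i}(\xi^h_j-\xi^g_j)$ must therefore stay non-negative for $\rho L/4$ steps. This has probability $O(L^{-1/2})$.

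To compute $E[P(\mathcal B_x|h)^2]$, take two independent copies of $g$. Now two walks whose steps have correlation $1/2$ must both stay non-negative. A linear change of variables gives a walk with identity covariance in a wedge of opening $2\pi/3$.

We use the following case of [19, Theorem 1]. A planar walk with i.i.d. centred steps, identity covariance and finite moments, started at a fixed point inside a convex wedge of opening $\phi$, stays in the wedge for $n$ steps with probability $O(n^{-\pi/(2\phi)})$. Shifting the starting point to $(1,1)$ before the change of variables, we get $O(L^{-3/4})$. The argument for $P(\mathcal B_x|g)$ is the same. $\square$

**Lemma 4.** *If $u$ and $v$ are regular, then $K^*u$ and $Kv$ are regular and flat. If $u$ and $v$ are also flat, then*

$$\big|\langle u,\mathcal GKv\rangle-\langle K^*u,(\mathcal G'+c')v\rangle'\big|\lesssim L^{-3/2-1/24}.\tag{19}$$

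*Proof.* Both functions are positive combinations of the kind considered in section 4. The exponential moments of $\|B_h\|$ give the required bound on their logarithms, so they are regular.

For $x\le3M$, move $x$ changes a term of $Kv$ only on $\mathcal B_x$. On typical $h$ we thus have $|\nabla_xKv|\lesssim L^{-1/2}P(\mathcal B_x|h)$, and Lemma 3 gives flatness. For $K^*u$, use $\mathcal B_x$ for the pair $(h,g+e_x)$. The right end is symmetric.

We turn to (19). By (10) for the conjugate rates, the difference equals

$$E\big[U\,(\mathcal G^{(h)}-\mathcal D_{\bar r'}^{(g)})F\big],\qquad U=\omega(h)u(h)\,\omega'(g)v(g).$$

All rates inside the windows equal $1$. The argument has three steps.

*Step 1: the boundary defect.* Fix a window $[m,L']$, and let $\chi_x$ indicate that $x$ is the unique minimiser of $h-g$ in it. This window contributes $e^\theta-1$ times

$$\sum_{x=m}^{L'}E\Big[Ue^{\theta(h-g)(x)}\chi_x\big(1_{x\in A(h)}-1_{x\in D(g)}\big)\Big].\tag{20}$$

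By the argument for (13), the terms with $m+\ell\le x\le L'-\ell$ vanish.

Let $m\le x<m+\ell$. Then $\chi_x=1$ implies $\mathcal B_x$. Write $\eta_x$ for the occupation of site $x$ in $h$, and $\eta'_x$ for that of site $x-\ell+1$ in $g$. On $\mathcal B_x$, (2) shows that $1_{x\in A(h)}=\eta_x$ and $1_{x\in D(g)}=1-\eta'_x$. On this event we also have $\chi_x=1$ if $x=m$. If $x>m$, then $g$ has no particle in $(m,x]$, so $\chi_x=\eta_x$.

With $U_x=Ue^{\theta(h-g)(x)}1_{\mathcal B_x}$, the left end therefore contributes

$$E[U_m(\eta_m+\eta'_m-1)]+\sum_{i=1}^{\ell-1}E[U_{m+i}\,\eta_{m+i}\,\eta'_{m+i}]\tag{21}$$

to (20).

*Step 2: replacing occupations by their means.* The function $U_x$ has charge zero in $h$, so we may fix the height at the right end. Condition on $g$ and on $h(y)$ for $y\ge x$, and suppose that $h$ has no particle in $(x,x+\ell)$. This is the case on $\mathcal B_x$.

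Ratios of $W$ under changes to the left of $x$ do not involve $\beta$. Under the weight $\nu\omega$, the remaining configuration therefore has its conditional law under $\nu_\alpha$. In particular, $\eta_x$ has mean $\alpha$.

Let $\sigma h$ be obtained by moving every particle at a site $\le x$ one step to the left, a particle at site $1$ being removed. Geometric gaps are memoryless, so the conditional law given $\eta_x=0$ is the image under $\sigma$ of the law before this conditioning. Consequently, for $Y=1$ or $Y=\eta'_x$,

$$E[U_xY(\eta_x-\alpha)]=(1-\alpha)\,E\Big[U_xY\Big(1-\frac{u(\sigma h)}{u(h)}\Big)\Big].\tag{22}$$

Move the particles one at a time, starting with the leftmost. For each $y<x$, the map from $h$ to the configuration in which the particles on sites $\le y+1$ have been moved is at most two-to-one. It changes $\nu$ by a bounded factor. Thus

$$\|\ln u\circ\sigma-\ln u\|_2\le C\sum_{y<x}\|\nabla_yu\|_2\lesssim ML^{-3/4}.$$

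By the Cauchy–Schwarz inequality and Lemma 3, the modulus of (22) is $\lesssim ML^{-3/4}L^{-3/8}$.

The same argument applies to $g$ at the site $x-\ell+1$, since on $\mathcal B_x$ the following $\ell-1$ sites are empty. It replaces $\eta'_x$ by $\alpha'$. With $\Phi_x=EU_x$, expression (21) becomes

$$(\alpha+\alpha'-1)\Phi_m+\alpha\alpha'\sum_{i=1}^{\ell-1}\Phi_{m+i},\tag{23}$$

up to an error $\lesssim ML^{-9/8}$.

*Step 3: averaging over the window.* The average of (23) over $M\le m<2M$ equals

$$\big[\alpha+\alpha'-1+(\ell-1)\alpha\alpha'\big]\frac1M\sum_m\Phi_m+O\Big(\frac1M\max_{M\le x\le M+\ell}|\Phi_{x+M}-\Phi_x|\Big).$$

By (12) and Lemma 3, the first term is $\lesssim L^{-3/2}$ in modulus.

For the second term, realise $h$ and $g$ on all of $\mathbb Z$, and compute $\Phi_{x+M}$ with both translated by $M$ sites to the right. The function $U$ is unchanged when the same integer is subtracted from both heights. After subtracting $\lfloor\rho M\rfloor$, the translation changes $B_h$ and $B_g$ by $\lesssim(M/L)^{1/2}$ on typical configurations. By (15), it changes $\ln U$ by $\lesssim(M/L)^{1/2}$.

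The translation also replaces $\mathcal B_x$ by the larger event with right end $L'-M$. On the difference of these two events, typical configurations satisfy

$$0<(h-g)(L'-M)-(h-g)(x)\lesssim M^{1/2}.$$

Given the configurations up to $L/2$, this has probability $\lesssim(M/L)^{1/2}$. The event $\mathcal B_x$ with right end $L/2$ must also hold, which costs a factor $CL^{-1/2}$. Altogether $|\Phi_{x+M}-\Phi_x|\lesssim M^{1/2}L^{-1}$.

The averaged contribution of the left end to (20) is therefore

$$\lesssim ML^{-9/8}+L^{-3/2}+M^{-1/2}L^{-1}\lesssim L^{-25/24}$$

in modulus. To treat the right end, put $h^\dagger(x)=-h(L-x)$. The substitution $(h,g)\to(g^\dagger,h^\dagger)$ exchanges the two ends and changes the sign of the summand in (20). It replaces $(\alpha,\alpha')$ by $(1-\beta',1-\beta)$, so the same bound holds. Multiplying by $|e^\theta-1|=O(L^{-1/2})$ proves (19). $\square$

## 7. Current fluctuations in the stationary state

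We now prove the theorem. To obtain uniformity, we let $(\lambda,a,b)$ depend on $L$ and converge.

Take $\theta=-s(L+1)$. Let $K'$ be the operator of section 6 with $\theta+\kappa$ in place of $\theta$, and with the original and conjugate rates exchanged. Since $\kappa'=-\kappa$, the product $KK'$ preserves the charge $\theta$. Put $u_n=(K'^*K^*)^nu_0$. Then

$$\mu^\star\langle u_n,f_s\rangle=\langle u_0,\mathcal G(KK')^nf_s\rangle .$$

For fixed $n$, we move $\mathcal G$ through the $2n$ factors using Lemma 4. All functions involved are regular and flat, by Lemmas 2 and 4. The constants add up to $n(c+c')=O(L^{-2})$. Therefore

$$\mu^\star\langle u_n,f_s\rangle=\langle u_n,\mathcal Gf_s\rangle+o(L^{-3/2}).$$

As $\langle u_n,f_s\rangle$ is bounded away from zero, (3) gives

$$\mu^\star=(e^{-s}-1)E[w_nR]+o(L^{-3/2}),\qquad w_n=\frac{\omega u_nf_s}{\langle u_n,f_s\rangle}.$$

Every $u_n$ is a positive combination of the kind in section 4, with the same exponent $\theta+\kappa$. The constant in (15) for $w_n$ is thus independent of $n$. Lemma 1 and the identity $pq/\rho=\ell p$ give

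$$\limsup_{L\to\infty}\Big|L^{3/2}\big[\mu^\star+s(L+1)J^\star\big]+\ell p\,\lambda\,E[w_nQ_k(B_h)]\Big|\le C2^{-k/4},\tag{24}$$

with $C$ independent of $n$ and $k$.

It remains to identify the limit of $E[w_nQ_k]$. By (15), $\ln u_0$ is a uniformly Lipschitz function of $B_h$. Extend it to $C[0,1]$ with the same Lipschitz constant. Any sequence of sizes then has a subsequence along which $u_0$ converges, uniformly on compact sets, to a positive function $u_\infty\in L^2(\mathbb W)$.

We have $\rho\sqrt L\,\theta\to\lambda$ and $\rho\sqrt L\,\kappa\to a+b$, and the rescaled windows tend to $[0,1]$. The limit of $\omega$ is given by (9), and that of $\omega'$ is its inverse. The invariance principle and the exponential moment bounds now show, by induction on $n$, that

$$u_n(h)\to T^nu_\infty(B)\qquad\text{whenever }B_h\to B,\ h(0)=0,$$

with $T$ as in (5). Likewise $E[w_nQ_k(B_h)]$ converges to the expectation of $Q_k$ under the measure proportional to $T^nu_\infty(B)\,e^{bB(1)+\lambda\int B}d\mathbb W$.

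As $n\to\infty$, the normalised iterates $T^nu_\infty$ converge to $u_*$ in $L^2(\mathbb W)$, whatever the positive function $u_\infty$. The last expectation therefore tends to $\mathbb E_*Q_k$. Hence (24) holds with $\mathbb E_*Q_k$ in place of $E[w_nQ_k(B_h)]$.

Applying Lemma 1 to $w_n$ with two values $k<k'$, and taking the same limits, gives

$$|\mathbb E_*Q_k-\mathbb E_*Q_{k'}|\le C2^{-k/4},$$

uniformly on compact sets of parameters. Each $\mathbb E_*Q_k$ is continuous in $(\lambda,a,b)$, since $T$ is norm continuous and its leading eigenvalue is simple and isolated. The limit in (6) thus exists and is continuous. Letting $k\to\infty$ in (24) proves (7). $\square$

The theorem also determines the current in the $s$-ensemble. Since $\mu^\star$ is convex in $s$, equation (7) may be differentiated wherever $H$ is differentiable in $\lambda$:

$$-\partial_s\mu^\star(s,L)=(L+1)J^\star+pq\,\partial_\lambda H(\lambda,a,b)+o(1).\tag{25}$$

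By (6), this includes $\lambda=0$, where (25) gives the finite size correction to the current in the NESS.

As a check, take $\lambda=0$ and $a+b=0$. Then $\mathbb E_*$ describes Brownian motion with drift $b$, and $\mathbb E_*Q_k=b^2$. The correction in (25) is $-pqb^2$. This agrees with the expansion of the exact current $(L+1)j(\alpha)$, since $j''(p)=-2p/q$.

## 8. Conclusions

We have proved a finite size scaling form for the CGF of the open $\ell$-TASEP near its triple point. The exponents proposed in [5] hold for every particle length, and the length enters only through the explicit factors in (4) and (7). The scaling function that is known for point particles therefore also describes particles of the size of a ribosome.

The boundary defect (23) explains why the transfer operator survives without exact commutation. Its coefficients cancel to the required order because of the relation $\ell p^2=q^2$, which is the condition for maximal current.

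Some questions remain open for $\ell\geq2$. We have not proved that the limits $b\to\infty$ and $L\to\infty$ can be exchanged, which would be needed for a fixed rate $\beta>q$. We have not treated the exit rule in which only the last step has rate $\beta$, nor the gap and the time dependent CGF. It would be interesting to see whether Lemma 4, which holds for all regular flat functions, also gives access to these last two quantities.
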